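# Near actions of virtually polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornulier classified the near actions of finitely generated abelian groups. We extend the classification to all virtually polycyclic groups. Every near action of finite type of such a group has finitely many ends. Each end is a coset space, a finite covering at infinity of a coset space, a half of a two-ended coset space, or a graft. We determine when two of these are near isomorphic.

We also answer Cornulier's question on growth. A near action of finite type of a virtually polycyclic group, in particular of a group of polynomial growth, grows no faster than the group. In contrast, the first Grigorchuk group has one-ended near actions growing faster than any given subexponential function.

## 1. Introduction

### 1.1. Foreword

In a near action, each relation of the group is allowed to fail at finitely many points. Cornulier [Cor] found out how far this can take us from genuine actions when the group is finitely generated abelian. The only non-completable one-ended examples arise in rank 2, where they have a winding number and an additive holonomy.

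Beyond the virtually abelian case, he left two more basic questions open. Is a near action of finite type of a virtually polycyclic group finitely-ended [Cor, §9.4]? Is the growth of a near action of finite type bounded by that of the group [Cor, §8.2]? The second was open already for the Heisenberg group. We answer both, and obtain the full classification for virtually polycyclic groups, torsion included.

### 1.2. Near actions

"Almost all" means "all but finitely many". A *near bijection* is a bijection between cofinite subsets, considered modulo coincidence almost everywhere. We write $\mathfrak S^\star(X,Y)$ for the set of near bijections $X\to Y$. A *near $G$-set* is a set $X$ with a homomorphism $G\to\mathfrak S^\star(X,X)$. We choose a representative $x\mapsto gx$ for each $g$. A *near isomorphism* is a near bijection intertwining two near actions.

A subset $Y$ is *commensurated* if $gY\triangle Y$ is finite for all $g$. The near $G$-set $X$ is *one-ended* if it is infinite and all its commensurated subsets are finite or cofinite. It is *finitely-ended* if it is near isomorphic to a finite disjoint union of one-ended near $G$-sets, which are then called its *ends*.

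For a finite symmetric generating set $S$ of $G$, the edges $\{x,sx\}$, $s\in S$, form the *near Schreier graph*. The near action has *finite type* if this graph has finitely many components. For $G$ finitely presented, every near $G$-set is the disjoint union of a $G$-set and a near $G$-set of finite type [Cor, §4.6]. So only the latter need to be classified.

### 1.3. The models

Let $G$ be virtually polycyclic, and let $h$ denote Hirsch length. The *corank* of a subgroup $P$ is $h(G)-h(P)$.

If $P$ has corank 2, the fundamental group at infinity of $G/P$ is an extension
$$1\to\mathbf Z\to\widetilde P\to P\to1,$$
which we compute from a two-dimensional representation of $P$ in §4. It is normal in an extension $\widetilde N$ of the normalizer $N_G(P)$ by $\mathbf Z$. Each finite index subgroup $\Pi\le\widetilde P$ defines a near $G$-set $X_\Pi$, which covers $G/P$ outside a finite set.

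Call $P$ *two-sided* if it has corank 1 and $G/P$ has two ends. Then $G/P=W_+\sqcup W_-$ with $W_\pm$ one-ended, and we call these the *halves*. Let $G_\pm$ be their preimages in $G$. Let $D$ be the infinite dihedral group of maps $n\mapsto\pm n+2k$ of $\mathbf Z$, and let $\varphi:P\to D$ be a homomorphism with infinite image. The *graft* $X(W_+,\varphi)$ is the quotient of
$$(G_+\times2\mathbf Z)\sqcup(G_-\times(2\mathbf Z+1))$$
by the identifications $(gp,n)\sim(g,\varphi(p)n)$, with the near action
$$
\gamma[g,n]=\begin{cases}
[\gamma g,\,n-\operatorname{sgn}n]&\text{if }g\in G_+,\ \gamma g\in G_-,\\
[\gamma g,\,n+\operatorname{sgn}n]&\text{if }g\in G_-,\ \gamma g\in G_+,\\
[\gamma g,\,n]&\text{otherwise.}
\end{cases}
$$
We check in §5.2 that this is well defined.

### 1.4. Classification for virtually polycyclic groups

**Theorem 1.1.** *Every near action of finite type of a virtually polycyclic group is finitely-ended.*

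**Theorem 1.2.** *Let $G$ be virtually polycyclic. Up to near isomorphism, the one-ended near $G$-sets are exactly the following:*

- *(a) $G/P$, where $P$ has corank at least 3;*
- *(b) $X_\Pi$, where $P$ has corank 2 and $\Pi$ is a finite index subgroup of $\widetilde P$ mapping onto $P$;*
- *(c) a half $W_+$ of $G/P$, where $P$ is two-sided;*
- *(d) a graft $X(W_+,\varphi)$, where $P$ is two-sided.*

*The case and the conjugacy class of $P$ are near isomorphism invariants. For fixed $P$, a complete invariant is the $\widetilde N$-conjugacy class of $\Pi$ in (b), the $N_G(P)$-orbit of the end $W_+$ in (c), and the $(N_G(P)\times D)$-orbit of the pair formed by the end $W_+$ and $\varphi$ in (d).*

Here $N_G(P)$ acts on $G/P$ by right translations, and both $N_G(P)$ and $D$ act on $\varphi$ by conjugation. We call these near $G$-sets the *models*. The grafts, and the $X_\Pi$ with $\Pi\ne\widetilde P$, are called *exotic*.

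Theorem 1.1 does not extend to finitely generated solvable groups, since $\mathbf Z\wr\mathbf Z$ has transitive actions with infinitely many ends [Cor, §5.7].

**Example 1.3.** Let $G$ be torsion-free nilpotent. The representations of §4 are then trivial, so $\widetilde P\simeq P\times\mathbf Z$, and all subgroups of corank 1 are two-sided. The datum in (b) is an integer $m\ge1$ and a homomorphism $P\to\mathbf Z/m\mathbf Z$. The datum in (d) is a half and a nonzero homomorphism $P\to\mathbf Z$, up to sign.

For $G=\mathbf Z^2$, case (b) gives Cornulier's $X_{m,0}$. Case (d), with $P=\langle s\rangle$ and $\varphi(s)$ the translation by $2m$, gives his $X_{m,\pm s}$, the sign depending on the half.

A near $G$-set is *completable* if its disjoint union with some near $G$-set is induced by an action. It is *stably realizable* if the added near action can be chosen trivial. It is *near free* if each $g\neq1$ has finitely many fixed points.

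**Corollary 1.4.** *Let $G$ be virtually polycyclic.*

1. *A near $G$-set is completable if and only if none of its commensurated subsets is near isomorphic to an exotic model.*
2. *All near $G$-sets are completable if and only if $h(G)\le1$.*
3. *If $h(G)\ge4$, or if $G$ is virtually nilpotent and $h(G)\ge3$, then every near free near $G$-set is stably realizable. Both bounds are optimal.*

### 1.5. Growth

The *growth* of a near $G$-set of finite type is that of its near Schreier graph, made connected by adding finitely many edges. We write $f\preceq f'$ if $f(r)\le Cf'(Cr)+C$ for some $C$. Growth is well defined up to the associated equivalence [Cor, §4.5].

**Theorem 1.5.** *Let $G$ be virtually polycyclic. A model has the growth of $G/P$ in cases (a), (b), (c), and that of $G/\operatorname{Ker}\varphi$ in case (d). Consequently, every near $G$-set of finite type has the growth of a $G$-set with finitely many orbits, and grows no faster than $G$.*

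By Gromov's theorem [Gro], this covers all groups of polynomial growth. The inequality is automatic for groups of exponential growth. In between, it can fail.

**Theorem 1.6.** *Let $\Gamma$ be the first Grigorchuk group, and let $f:\mathbf N\to[1,\infty)$ satisfy $\log f(r)=o(r)$. There is a one-ended near $\Gamma$-set of finite type with growth $\succeq f$. In particular, there is one whose growth is not bounded by that of $\Gamma$.*

### 1.6. Outline and guidelines

§3 sets up the formalism, and §4 describes coset spaces at infinity. In §5 we classify the near $G$-sets that map to an infinite coset space. In §6 we construct such maps by induction on the Hirsch length, which completes the classification. Growth is treated in §7. The proof of Theorem 1.6, in §7.2, can be read on its own.

## 2. Historical remarks

The closest earlier work is [Cor, §9]. It proves Theorem 1.1 and the growth inequality for virtually abelian groups, and gives the classification for abelian groups, by decomposing near Schreier graphs into rectangles. Some non-abelian examples of type (b) appear in [Cor, §5.6]. The rigidity statement of Corollary 4.4 below is proved in [Cor, §7.2] for one-ended groups and finite $P$.

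We do not use the abelian classification, and Theorem 1.2 fills a small omission in it. The near action of $\mathbf Z^2\times\mathbf Z/4\mathbf Z$ induced from $X_{2,0}$ and its deck involution is one-ended and near free, but is absent from the list in [Cor, §9.8].

Houghton [Hou] showed that coset spaces of virtually polycyclic groups have at most two ends. As noted in [Cor], this gives Theorem 1.1 for completable near actions. Our list is analogous to the classification of flat ends of Riemannian manifolds by Eschenburg and Schroeder [ES]. Lemma 4.2 is a form of the vector bundle theorem for solvmanifolds of Mostow and Auslander–Tolimieri. The word "graft" is borrowed from projective structures on surfaces.

For groups of polynomial growth, [Cor, §8.2] states the upper bound $r^{C\log r}$. It also asserts that a bound $\exp(r^\alpha)$ passes from a group to its near actions, which Theorem 1.6 disproves. The argument there needs the relations of length $r$ to hold outside a ball of radius comparable to $r$, whereas they may begin to hold much farther out. Our counterexample is built from the four-ended graph of germs of $\Gamma$ described by Vorobets [Vor].

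## 3. Envelopes and local systems

In this section $G$ is finitely generated.

### 3.1. Closely equivariant maps

A map $u$ from a near $G$-set $X$ to a $G$-set $W$ is *closely equivariant* if, for each $g$, we have $u(gx)=gu(x)$ for almost all $x$. Its fibres may be infinite. We identify two such maps if they agree almost everywhere. Given $u$, we say that $X$ lies *over* $W$, and write $X_w=u^{-1}(w)$.

We use the following facts from [Cor, §4.5]. Finite type passes to commensurated subsets and to finite index subgroups. One-ended near $G$-sets have finite type. On a near $G$-set of finite type, every closely invariant function has finite image. In particular, such a set cannot contain infinitely many disjoint nonempty subsets stable under the chosen representatives of $S$.

### 3.2. Envelopes

**Definition 3.1.** An *envelope* of $X$ is a closely equivariant map $u:X\to R$ to a $G$-set, such that every closely equivariant map from $X$ to a $G$-set $Y$ equals $f\circ u$ for a unique equivariant $f:R\to Y$.

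An envelope, if it exists, is unique up to unique isomorphism. Envelopes commute with finite disjoint unions. Taking $Y=\{0,1\}$ shows that commensurated subsets of $X$, modulo finite sets, correspond to invariant subsets of $R$. Thus $X$ is one-ended if and only if $R$ is transitive. A near isomorphism, possibly twisted by an automorphism of $G$, induces a unique isomorphism of envelopes with the same twist.

**Lemma 3.2.** *Let $G_0$ be a finite index normal subgroup of $G$. Suppose that a near $G$-set $X$ has an envelope $u:X\to R$ as a near $G_0$-set. Then the action on $R$ extends to $G$ so that $u$ is closely $G$-equivariant.*

*Proof.* Each $g\in G$ is a near automorphism of the near $G_0$-set $X$, twisted by conjugation by $g$. It induces a bijection $g_*$ of $R$. By uniqueness, $(gg')_*=g_*g'_*$, and $g_*=g$ for $g\in G_0$. ∎

### 3.3. Local systems

Let $W$ be a commensurated subset of a $G$-set. A *local system* on $W$ consists of sets $L_w$ and, for each $g\in G$, of bijections $g:L_w\to L_{gw}$ given for almost all $w$. For each pair $g,g'$, we require $gg'=g\circ g'$ on $L_w$ for almost all $w$. A morphism consists of maps $L_w\to L'_w$, given for almost all $w$, that commute with each $g$ for almost all $w$. Two morphisms are identified if they agree for almost all $w$.

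If $X$ lies over $W$, its fibres form a local system $L(X)$. Conversely, the total space of a local system with finite fibres is a near $G$-set. For a $P$-set $\Lambda$, we write $L_\Lambda=L(G\times_P\Lambda)$, a local system on $G/P$. If $X$ lies over $G/P$ and $Y$ is a $G$-set, a closely equivariant map $X\to Y$ gives a morphism $L(X)\to L_Y$. This correspondence is bijective when the fibres of $X$ are finite.

For $X$ over $W$, each $g$ induces a near bijection $X_w\to X_{gw}$ for *every* $w$, compatibly with composition. Hence, if $X$ and $X'$ lie over a $G$-set $W$, then
$$J(X,X')=\bigsqcup_{w\in W}\mathfrak S^\star(X_w,X'_w)$$
is a genuine $G$-set over $W$. An isomorphism $f:L(X)\to L(X')$ gives a closely equivariant section $w\mapsto[f_w]$, defined almost everywhere.

**Lemma 3.3.** *If this section agrees almost everywhere with an equivariant section $\sigma$, then $f$ is induced by a near isomorphism $X\to X'$.*

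*Proof.* Use $f_w$ wherever it represents $\sigma(w)$, and any representative of $\sigma(w)$ on the finitely many other fibres. This is a near bijection. It commutes with a given $g$ exactly on almost all fibres, and almost everywhere on each of the others. ∎

## 4. Coset spaces at infinity

From now until §7.2, the group $G$ is virtually polycyclic. We use standard facts from [Seg]: subgroups of $G$ are finitely presented and closed in the profinite topology, and if $G$ is infinite, it has an infinite free abelian normal subgroup.

### 4.1. The normal representation

We rely on the following consequence of the existence of algebraic hulls.

**Theorem 4.1** (Dekimpe [Dek], Baues [Bau]). *There is a homomorphism with finite kernel from $G$ to a real linear algebraic group $U\rtimes T$, with $U$ unipotent of dimension $h(G)$ and $T$ virtually a torus, such that $G$ acts properly and cocompactly on $U=(U\rtimes T)/T$.*

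Any such homomorphism may be used below. For torsion-free nilpotent $G$, one can take the Malcev completion, with $T=1$.

**Lemma 4.2.** *Let $P\le G$ have corank $d$. There is a $P$-equivariant diffeomorphism $U\simeq U_P\times V$, where $P$ acts properly and cocompactly on a Euclidean space $U_P$, and linearly on a vector space $V$ of dimension $d$.*

*Proof.* Write the Zariski closure of the image of $P$ as $U_P\rtimes T_P$, with $U_P\le U$ and $T_P$ reductive. After conjugating by an element of $U$, we may assume $T_P\le T$.

A Zariski dense polycyclic subgroup of a solvable algebraic group has Hirsch length at least the dimension of the unipotent radical [Rag, Lemma 4.36]. So $\dim U_P\le h(P)$. On the other hand, $P$ acts properly on the Euclidean space $U_P$ and has virtual cohomological dimension $h(P)$. Thus $\dim U_P=h(P)$ and this action is cocompact.

Let $\mathfrak u^1\supseteq\dots\supseteq\mathfrak u^{c+1}=0$ be the lower central series of the Lie algebra of $U$, and let $U^i=\exp\mathfrak u^i$. Choose a $T_P$-invariant complement $V_i$ of $(\mathfrak u_P\cap\mathfrak u^i)+\mathfrak u^{i+1}$ in $\mathfrak u^i$, and put $V=\bigoplus V_i$. The group $U_PU^{i+1}$ is normal in $U_PU^i$, with quotient $V_i$. Hence
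$$(x,v_1,\dots,v_c)\mapsto x\exp(v_c)\cdots\exp(v_1)$$
is a diffeomorphism $U_P\times V\to U$. In these coordinates, $yt\in U_P\rtimes T_P$ acts by $(x,v)\mapsto(ytxt^{-1},\operatorname{Ad}(t)v)$. ∎

### 4.2. Local systems on coset spaces

**Proposition 4.3.** *Let $P$ have corank $d\ge1$. The category of local systems on $G/P$ is equivalent to that of $P$-equivariant coverings of $V\smallsetminus\{0\}$. Under this equivalence, $L_\Lambda$ corresponds to $\Lambda\times(V\smallsetminus\{0\})$, naturally in $\Lambda$.*

Coverings are allowed to have empty or infinite fibres.

*Proof.* Call a subset of $U$ *small* if it lies in $PC$ for some compact $C$. By properness, if $B\subset U$ is relatively compact, a small set meets $g^{-1}B$ only for $g$ in finitely many cosets $gP$. Conversely, the union of the $g^{-1}B$ over finitely many cosets is small. Consider $P$-equivariant coverings defined outside a small set, modulo enlargement of that set, and call these *germs*.

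Take an open Euclidean ball $B\subset U$, containing a base point $o$, whose translates cover $U$. Given a local system $L$, glue the sets $g^{-1}B\times L_{gP}$ over $g^{-1}B\cap g'^{-1}B$ by the bijections $g'g^{-1}:L_{gP}\to L_{g'P}$. Only finitely many elements $g'g^{-1}$ occur. So the cocycle condition holds once finitely many cosets are discarded. We obtain a germ, on which $p\in P$ sends the chart of $g$ to the chart of $gp^{-1}$ by $(x,l)\mapsto(px,l)$.

Conversely, given a germ, let $L_{gP}$ be its fibre over $g^{-1}o$. The action of $P$ identifies these fibres for different representatives $g$. For $\gamma\in G$, choose a path $c_\gamma$ from $o$ to $\gamma^{-1}o$, and let $\gamma$ act by transport along $g^{-1}c_\gamma$. This is defined for almost all $gP$. Since $U$ is simply connected and homotopies have compact image, each composition rule holds for almost all $gP$. Since $B$ is simply connected, the two constructions are inverse to each other. The germ of $L_\Lambda$ is $\Lambda\times U$.

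Finally, give the bundle $U_P\times V\to U_P$ a $P$-invariant Euclidean metric. Its disc bundles are small, and every small set lies in one of them. The complement of a disc bundle projects to $V\smallsetminus\{0\}$ by an equivariant map that is a homotopy equivalence. Therefore germs are equivalent to equivariant coverings of $V\smallsetminus\{0\}$. ∎

Let us spell out the three cases. Note that commensurated subsets of $G/P$, modulo finite sets, are the subobjects of the local system with one-point fibres.

**Corank at least 3.** Here $V\smallsetminus\{0\}$ is simply connected. So $\Lambda\mapsto L_\Lambda$ is an equivalence from $P$-sets to local systems.

**Corank 2.** Let $\widetilde P$ be the group of pairs formed by an element of $P$ and a lift of it to the universal covering of $V\smallsetminus\{0\}$. Local systems are equivalent to $\widetilde P$-sets, and $L_\Lambda$ corresponds to $\Lambda$ with $\mathbf Z$ acting trivially. We define $X_\Pi$ as the total space of the local system corresponding to $\widetilde P/\Pi$.

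The group $N_G(P)$ preserves the family of small sets. Its elements therefore lift to the germ of the universal covering, and the lifts form the group $\widetilde N$. The automorphism $gP\mapsto gn^{-1}P$ corresponds to the action of $n$ on $U$. Thus it acts on $\widetilde P$-sets through conjugation by a lift of $n$.

**Corank 1.** Let $P^+\le P$ be the subgroup preserving the orientation of $V$. If $P^+=P$, then $P$ is two-sided, and $\Lambda\mapsto L_\Lambda$ is an equivalence from $P$-sets to local systems on either half.

Otherwise $G/P$ is one-ended. The covering $(P/P^+)\times(V\smallsetminus\{0\})$ then splits equivariantly into two copies of $V\smallsetminus\{0\}$. So $P^+$ is two-sided, and each half of $G/P^+$ is near isomorphic to $G/P$.

**Corollary 4.4.** *Let $W$ be either $G/P$ with $P$ of corank at least 2, or a half of $G/P$ with $P$ two-sided. Then $\Lambda\mapsto L_\Lambda|_W$ is fully faithful. In particular, the inclusion $W\to G/P$ is an envelope.*

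*Proof.* The first assertion is contained in the above. By it, closely equivariant maps from $W$ to a $G$-set $Y$ correspond to points of $Y$ fixed by $P$. ∎

**Lemma 4.5.** *Let $Y$ be a $G$-set with finitely many orbits. There is a finite index normal subgroup $G_1$ such that, for every finite index subgroup $G_0\le G_1$, all stabilizers of corank 1 in $G_0$ are two-sided.*

*Proof.* There are finitely many conjugacy classes of stabilizers $P$ of corank 1. Since each $P^+$ is profinitely closed, we can choose $G_1$ with $G_1\cap P\le P^+$ for all of them. The representation $V$ also serves for the pair $(G_0,G_0\cap P)$. ∎

## 5. Near actions over a coset space

Call a near $G$-set *standard* if it is near isomorphic to a finite, possibly empty, disjoint union of models. By §4.2, every $G$-set with finitely many orbits is standard.

### 5.1. Corank at least 2

Let $P$ have corank 2, and let $\Pi\le\widetilde P$ have finite index, with image $P'$ in $P$. Closely equivariant maps $X_\Pi\to Y$ correspond to points of $Y$ fixed by $\Pi$. So $X_\Pi$ has envelope $G/P'$, and is one-ended. The envelope map is finite-to-one, of degree $[\mathbf Z:\mathbf Z\cap\Pi]$. Viewing $X_\Pi$ over $G/P'$ and applying the same computation again, we see that it is a model of type (b).

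**Proposition 5.1.** *A near $G$-set $X$ of finite type over $G/P$, with $P$ of corank at least 2, is standard.*

*Proof.* In corank 2, the local system $L(X)$ corresponds to a $\widetilde P$-set $\Lambda$. The generator of $\mathbf Z$ acts on $\Lambda$ as the monodromy around a loop. In the charts of Proposition 4.3, this monodromy is a composite
$$X_{g_0P}\to X_{g_1P}\to\dots\to X_{g_kP},\qquad g_k=g_0,$$
of the bijections given by the elements $g_{i+1}g_i^{-1}$. The product of these elements is 1, so the composite is the identity almost everywhere. Hence the set $F\subseteq\Lambda$ of points moved by $\mathbf Z$ is finite. It is also $\widetilde P$-invariant. In corank at least 3, we have $L(X)\simeq L_\Lambda$ for a $P$-set $\Lambda$, and we put $F=\varnothing$.

Let $X'$ be the disjoint union of $G\times_P(\Lambda\smallsetminus F)$ and of the $X_\Pi$ corresponding to the orbits in $F$. Then $L(X)\simeq L(X')$. By Corollary 4.4, the associated section of $J(X,X')$ agrees almost everywhere with an equivariant map, which is necessarily a section. By Lemma 3.3, $X$ is near isomorphic to $X'$. Finite type forces $\Lambda\smallsetminus F$ to have finitely many orbits. ∎

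### 5.2. Gluing along a two-sided subgroup

Let $P$ be two-sided. A *triple* $(\Lambda_+,\Lambda_-,\beta)$ consists of two $P$-sets and a near isomorphism $\beta:\Lambda_+\to\Lambda_-$. Let $\epsilon$ be the indicator function of $G_+$. We associate to the triple the set
$$(G_+\times_P\Lambda_+)\sqcup(G_-\times_P\Lambda_-),\qquad\text{with}\quad\gamma[g,\lambda]=[\gamma g,\beta^{\epsilon(g)-\epsilon(\gamma g)}\lambda].$$
For given $\gamma$, the exponent vanishes on all but finitely many fibres. On each of the others, changing the representative of the coset or of $\beta$ affects finitely many points. Each composition rule holds exactly on almost all fibres, and almost everywhere on the others. So this is a near $G$-set over $G/P$.

The graft $X(W_+,\varphi)$ comes from the *graft triple*
$$\Lambda_+=2\mathbf Z,\qquad\Lambda_-=2\mathbf Z+1,\qquad\beta(n)=n-\operatorname{sgn}n.$$
This $\beta$ commutes almost everywhere with each element of $D$.

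**Lemma 5.2.**

1. *Every near $G$-set over $G/P$ is near isomorphic, over $G/P$, to one given by a triple.*
2. *Near isomorphisms over $G/P$ correspond to pairs of equivariant bijections $f_\pm:\Lambda_\pm\to\Lambda'_\pm$ with $f_-\beta=\beta'f_+$ almost everywhere.*
3. *Closely equivariant maps to a $G$-set $Y$ correspond to pairs of $P$-equivariant maps $f_\pm:\Lambda_\pm\to Y$ with $f_-\beta=f_+$ almost everywhere.*

*Proof.* (1) Over $W_\pm$, there is an isomorphism $L_{\Lambda_\pm}\to L(X)$ for some $P$-set $\Lambda_\pm$. By Corollary 4.4, the resulting section of $J(G\times_P\Lambda_\pm,X)$ agrees almost everywhere on $W_\pm$ with an equivariant section $\sigma_\pm$ defined on $G/P$. Put $\beta=\sigma_-(P)^{-1}\sigma_+(P)$, and let $X'$ be given by this triple. The section of $J(X',X)$ equal to $\sigma_\pm$ on $W_\pm$ is equivariant, so Lemma 3.3 applies.

(3) A closely equivariant map $f$ induces a morphism of local systems on each half. Hence $f[g,\lambda]=gf_\pm(\lambda)$ on almost all fibres, for unique $P$-equivariant maps $f_\pm$. Any other fibre can be translated to one of these within its half, so the formula holds almost everywhere on it too. Translating from one half to the other gives $f_-\beta=f_+$ almost everywhere. Conversely, this relation makes the formula closely equivariant.

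The proof of (2) is the same, with the formula $f[g,\lambda]=[g,f_\pm(\lambda)]$. ∎

In a graft triple, $P$ contains a nontrivial translation. Translating an edge far to the left or to the right gives the following criterion.

> **(A)** Points $v\in\Lambda_+$ and $w\in\Lambda_-$ satisfy $|v-w|=1$ if and only if the $P$-orbit of $(v,w)$ has infinite intersection with the graph of $\beta$.

**Lemma 5.3.** *The graft $X(W_+,\varphi)$ has envelope $G/P$, and hence is one-ended. Two grafts are near isomorphic over $G/P$ if and only if they have the same end $W_+$ and their homomorphisms are conjugate in $D$.*

*Proof.* By (A), a pair $f_\pm$ as in Lemma 5.2(3) takes equal values at adjacent integers. It is therefore constant, and its value is fixed by $P$. This identifies the envelope.

By (A) again, an isomorphism of triples is an isometry of $\mathbf Z$. The map $\beta$ moves almost every point towards any given origin, while $\beta^{-1}$ moves almost every point away from it. So no isomorphism can exchange the roles of the two halves. The isomorphisms are therefore the elements of $D$ that conjugate one homomorphism to the other. ∎

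### 5.3. Passing to a finite index subgroup

**Proposition 5.4.** *Let $G_0$ be a finite index normal subgroup of $G$. A near $G$-set $X$ that is standard for $G_0$ is standard for $G$.*

*Proof.* We have seen that every model has an infinite transitive envelope. By Lemma 3.2, the $G_0$-envelope $u:X\to R$ is a closely $G$-equivariant map to a $G$-set with finitely many orbits, all infinite. Splitting $X$, we may assume $R=G/P$. Then $G$ permutes the $G_0$-ends of $X$ transitively.

Suppose that these ends are not grafts, so that $u$ is finite-to-one. In corank at least 2, apply Proposition 5.1. In corank 1, each end of $G/P$ is near isomorphic to a half of $G/P^+$. Over such a half, $L(X)\simeq L_\Lambda$ for a finite $P^+$-set $\Lambda$. So $X$ is a finite union of halves.

Suppose now that the ends are grafts. By Lemma 5.3, each $G_0$-orbit in $G/P$ has a canonical positive half. Being canonical, these halves are permuted by $G$ up to finite sets. Their union $W_+$ is therefore commensurated, and it is neither finite nor cofinite. So $P$ is two-sided, and $X$ is given by a triple.

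The part of $X$ over the $G_0$-orbit of the base point is given by the same triple, restricted to $P_0=P\cap G_0$. By Lemma 5.2(2), this restriction is a graft triple. The group $P$ normalizes $P_0$ and preserves the graph of $\beta$ up to finite sets. By (A) for $P_0$, it preserves adjacency in $\Lambda_+\sqcup\Lambda_-=\mathbf Z$. Thus it acts through $D$, and $X$ is a graft. ∎

### 5.4. Corank 1

**Proposition 5.5.** *A near $G$-set $X$ of finite type over a $G$-set without finite orbits is standard.*

*Proof.* The image of $X$ meets finitely many orbits, so we may assume that $X$ lies over $G/P$. By Proposition 5.1, we may assume that $P$ has corank 1. By Lemma 4.5 and Proposition 5.4, we may assume that it is two-sided. Then $X$ is given by a triple. Put $\Lambda=\Lambda_+\sqcup\Lambda_-$.

Since $P$ is finitely generated, $\beta^{\pm1}$ maps almost every orbit equivariantly and bijectively onto an orbit. Each such pair of orbits contributes an $S$-stable subset of $X$. So $\Lambda$ has finitely many orbits.

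Apply Lemma 4.5 to the $P$-set $\Lambda$ to get $P_1\le P$, and choose a finite index normal subgroup $G_0$ of $G$ with $G_0\cap P\le P_1$. Up to twisting by automorphisms of $G_0$, the part of $X$ over each $G_0$-orbit is given by the same triple restricted to $G_0\cap P$. By Proposition 5.4, we may therefore assume that all stabilizers of corank 1 in $P$ are two-sided.

The finite orbits in $\Lambda$ split off and contribute halves. We remove them. Now $\beta$ matches the ends of $\Lambda_+$ with those of $\Lambda_-$. By Corollary 4.4, the envelope of each end is the orbit containing it. So on each end, $\beta$ agrees almost everywhere with an equivariant bijection between two orbits. The one-ended orbits are thus matched in pairs, and each pair contributes a transitive $G$-set.

The two-ended orbits are arranged in cycles, and we may assume that $\Lambda$ is a single cycle. Orient it. The equivariant bijections from each orbit to the next form an equivariant permutation $b$ of $\Lambda$, exchanging $\Lambda_+$ and $\Lambda_-$, such that $\beta(\lambda)\in\{b\lambda,b^{-1}\lambda\}$ almost everywhere. Write $\Lambda/\langle b\rangle=P/P'$. By Lemma 5.2(3), $X$ lies over $G/P'$. If $P'$ has infinite index in $P$, Proposition 5.1 applies.

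Otherwise, $X$ is given over $G/P'$ by the triple carried by the $\langle b\rangle$-orbit that $P'$ stabilizes. This orbit is infinite. Identify it with $\mathbf Z$ so that $b(n)=n+1$ and the even integers lie in $\Lambda_+$. Then $P'$ acts by even translations, with finitely many orbits.

Outside a finite set, $\beta$ is a perfect matching by edges $\{n,n+1\}$. Near each of $\pm\infty$, the parity of $n$ in these edges is constant. If the two parities agree, then $\beta$ agrees almost everywhere with an equivariant bijection, and $X$ is near isomorphic to a $G$-set with finitely many orbits. If they differ, then either $\beta$ or $\beta^{-1}$ moves almost every point towards 0. In that case $X$ is a graft, after exchanging the halves and shifting by 1 if necessary. ∎

## 6. Near actions of virtually polycyclic groups

### 6.1. The induction

**Theorem 6.1.** *Every near $G$-set $X$ of finite type is standard.*

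*Proof.* We argue by induction on $h(G)$. By Proposition 5.4, we may pass to finite index normal subgroups at any time. If $h(G)=0$, then $X$ is finite. If $G=\mathbf Z$, the near Schreier graph is a finite union of finite graphs, rays and lines, so $X$ is a finite union of halves.

Let $h(G)\ge2$, and choose an infinite free abelian normal subgroup $A$. If it has finite index, replace $G$ by $A$, and $A$ by an infinite cyclic subgroup. Thus $0<h(A)<h(G)$.

*Step 1: leaves.* As a near $A$-set, $X=X_0\sqcup X_1$, with $X_0$ of finite type and $X_1$ an $A$-set. Call the $A$-orbits in $X_1$ *leaves*. We claim the following.

> **(B)** Each $g\in G$ maps almost every leaf bijectively onto a leaf, with $g(ax)=(gag^{-1})(gx)$ for all $a\in A$ and all $x$ in that leaf.

Indeed, $g^{-1}X_0$ is an $A$-commensurated subset of finite type, so it meets finitely many leaves. Outside a finite set, $g$ is injective and the identity holds for the generators of $A$ and their inverses. Any leaf avoiding both sets has the required property.

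By (B), the union of the finite leaves is $G$-commensurated, and the cardinality of the leaf is a closely invariant function on it. This function is therefore bounded. So for some $k\ge1$, the subgroup $A^k$ of $k$-th powers acts trivially on this union. By induction the union is standard for $G/A^k$. It then lies over a $G$-set without finite orbits, so it is standard for $G$ by Proposition 5.5. We remove it, and we also discard $X_0$ if it is finite.

*Step 2: a genuine action.* By induction, $X_0$ is standard for $A$. Each leaf is either one-ended or a union of two halves. We obtain a partition $X=\bigsqcup_{e\in E}X_e$ into one-ended $A$-commensurated subsets. Each has an envelope $u_e:X_e\to R_e$, where $R_e$ is an infinite transitive $A$-set. If $X_e$ lies in a leaf, we take $R_e$ to be a copy of that leaf and $u_e$ to be the inclusion.

An $A$-commensurated subset contains or avoids almost every leaf. Hence every one-ended $A$-commensurated subset agrees with exactly one $X_e$ up to a finite set. So $G$ acts on $E$, with $A$ acting trivially. As in Lemma 3.2, uniqueness of envelopes gives an action of $G$ on $R=\bigsqcup_eR_e$, extending that of $A$ and compatible with the action on $E$. Put $u=\bigsqcup u_e:X\to R$.

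The $G$-set $E$ has finitely many orbits. Indeed, only finitely many $e$ belong to $X_0$ or to a leaf where (B) fails for some element of $S$. If an orbit avoids these, the union of the leaves having an end in that orbit is $S$-stable. Such unions are equal or disjoint, and each arises from at most two orbits. Since $X$ has finite type, there are finitely many of them.

By Lemma 4.5 applied to $G/A$, we may assume that all stabilizers of corank 1 in $E$ are two-sided.

*Step 3: identifying the two copies of a leaf.* The map $u$ need not be closely equivariant, because a two-ended leaf has two copies in $R$. For an end $e$ of such a leaf, let $\tau e$ be its other end, and let $\hat\tau:R_e\to R_{\tau e}$ identify the two copies.

Let $E'$ be the union of the infinite orbits consisting of elements $e$ for which $R_e$ is a two-ended $A$-set. Up to a finite set, $E'$ is the domain of $\tau$. By (B), $\tau$ is a near automorphism of $E'$, and $\hat\tau$ is an isomorphism of local systems above it. Both are involutions.

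Thus $\tau$ permutes the finitely many ends $\omega$ of the $G$-set $E'$. The envelope of $\omega$ is the orbit $O_\omega$ containing it. So $\tau$ agrees almost everywhere on $\omega$ with an isomorphism $O_\omega\to O_{\tau\omega}$. Write $R_O$ for the preimage in $R$ of an orbit $O$. It is a transitive $G$-set. By full faithfulness in Corollary 4.4, there is a unique isomorphism
$$b_\omega:R_{O_\omega}\to R_{O_{\tau\omega}}$$
that agrees with $\hat\tau$ on $R_e$ for almost all $e\in\omega$. We have $b_{\tau\omega}=b_\omega^{-1}$.

Let $q:R\to R'$ be the quotient by the equivalence relation generated by the $b_\omega$. Then $q\hat\tau=q$ on both copies of almost every two-ended leaf. Fix $g\in G$. By (B), the equality $qu(gx)=g\,qu(x)$ holds everywhere on almost all leaves. It holds almost everywhere on each of the finitely many remaining $X_e$, by definition of the action on $R$. So $qu$ is closely equivariant.

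*Step 4: the orbits of $R'$ are infinite.* Only the images of the $R_O$ with $O\subseteq E'$ need to be considered. Write $R_O=G/H$, so that $O=G/AH$. Since $O$ is infinite and $A/(A\cap H)$ has rank 1, the subgroup $H$ has corank at least 2.

Each orbit in $E'$ has at most two ends. So the $b_\omega$ link the sets $R_O$ into cycles and segments, where an extremity of a segment may carry an involution. The group $\Delta$ of automorphisms of $R_O$ obtained by composing the $b_\omega$ is therefore cyclic or generated by two involutions. In particular, $h(\Delta)\le1$. Now $q(R_O)=R_O/\Delta=G/P$, where $H$ is normal in $P$ and $P/H\simeq\Delta$. Hence $P$ has corank at least 1.

Proposition 5.5 now shows that $X$ is standard. ∎

*Proof of Theorems 1.1 and 1.2.* By Corollary 4.4, §5.1 and Lemma 5.3, each model has envelope $G/P$ and is one-ended. Theorem 6.1 thus gives Theorem 1.1 and the completeness of the list.

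A near isomorphism induces an isomorphism of envelopes, so it determines $P$ up to conjugacy. The corank distinguishes the cases, except for (c) and (d), which differ by the finiteness of the fibres.

For fixed $P$, the near isomorphism classes *over* $G/P$ are classified by the $\widetilde P$-conjugacy class of $\Pi$ in (b), by the end in (c), and by Lemma 5.3 in (d). It remains to divide by $\operatorname{Aut}(G/P)=N_G(P)/P$, which gives the stated invariants. ∎

### 6.2. Application to realizability

*Proof of Corollary 1.4.* Completability and stable realizability are preserved by near isomorphisms and finite disjoint unions [Cor, §4.1]. By Theorem 6.1, every near $G$-set is the union of a $G$-set and a standard near $G$-set.

(1) The non-exotic models are completable. Conversely, a commensurated subset of a completable near $G$-set admits an injective closely equivariant map to a $G$-set. If it has an envelope, the envelope map is then injective outside a finite set. This fails for the exotic models.

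(2) There are no exotic models when $h(G)\le1$. Otherwise, choose $P$ of corank 2. The virtually polycyclic group $\widetilde P$ is residually finite, so it has a finite index subgroup $\Pi$ not containing $\mathbf Z$. By §5.1, $X_\Pi$ is exotic.

(3) It suffices to show that the models of types (b), (c), (d) are not near free. In a graft, $\operatorname{Ker}\varphi$ is infinite and acts trivially on the infinite fibre over the base point.

In cases (b) and (c), the envelope $u:X\to G/P$ has fibres of bounded size. It suffices to find an element of infinite order fixing infinitely many points of $u(X)$, since a power of it then fixes infinitely many points of $X$.

Let $A$ be an infinite free abelian normal subgroup. If $G$ is virtually nilpotent, choose it central in a finite index subgroup. If the $A$-orbits in $G/P$ are finite, some $A^k$ acts trivially, and we are done. Otherwise, some $A$-orbit meets $u(X)$ in an infinite set: in (b) the image is cofinite, and in (c) there are finitely many $A$-orbits. Conjugating $P$, we may assume that this is the orbit of the base point.

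Every element of $P$ centralizing $A$ fixes this orbit pointwise, so we need the centralizer of $A$ in $P$ to be infinite. This is clear if $A\cap P\ne1$, and in the virtually nilpotent case. In the remaining case, $h(A)\le2\le h(P)$. The image of $P$ in $\operatorname{Aut}(A)$ is then virtually cyclic, because $\mathrm{GL}_2(\mathbf Z)$ is virtually free. So the kernel is infinite.

As for optimality, $\mathbf Z^2$ has near free exotic models. Also, for a hyperbolic matrix $M\in\mathrm{SL}_2(\mathbf Z)$, the affine action of $\mathbf Z^2\rtimes_M\mathbf Z$ on $\mathbf Z^2$ is near free, with stabilizer of corank 2. Its exotic coverings from (2) are near free as well. ∎

## 7. Growth of near Schreier graphs

### 7.1. Virtually polycyclic groups

*Proof of Theorem 1.5.* In cases (a), (b), (c), the envelope map $X\to G/P$ is Lipschitz with bounded fibres, which gives the upper bound. In (a) and (b), it is a covering of graphs outside a finite set. Lifting a geodesic towards the base point until it meets that finite set gives the lower bound.

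For (c), it suffices to see that $G/P$ has linear growth when $P$ has corank 1. Take an infinite free abelian normal subgroup $A$. If $A\cap P$ has finite index in $A$, pass to a quotient $G/A^k$ and use induction on $h(G)$. Otherwise, $AP$ has finite index in $G$. It acts by affine maps on the rank 1 abelian group $AP/P=A/(A\cap P)$, hence through a virtually cyclic quotient. So the growth is linear.

Let now $X$ be a graft, and put $H=\operatorname{Ker}\varphi$. There is a finite set $\Sigma\subset X$ such that each edge at a point $[g,n]\notin\Sigma$ leads to a point $[sg,n']$, with $s\in S$ and $|n'-n|\le1$. Choose $t\in P$ acting as the translation by $2k>0$.

A point at distance at most $r$ from $\Sigma$ can be written $[g,n]$ with $|g|,|n|\le r+C$. Write $n=2kj+i$ with $0\le i<2k$, so that $[g,n]=[gt^j,i]$. This point depends only on $i$ and on the coset $gt^jH$, which lies at distance $O(r)$ from the base point of $G/H$. This proves the upper bound.

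Conversely, send $gH$ to $[g,0]$ if $g\in G_+$, and to $[g,1]$ if $g\in G_-$. This map is at most two-to-one. If $|g|\le r$, start from the image of $gH$ and apply the letters of a shortest word for $g^{-1}$. Within $r$ steps, we either meet $\Sigma$ or reach a point $[1,n]$ with $|n|\le r+1$. Since $t^{\pm1}[1,n]=[1,n\pm2k]$ for almost all $n$, the latter point is at distance $O(r)$ from $\Sigma$. This proves the lower bound.

The last assertion follows from Theorem 6.1, since growth adds under finite disjoint unions. ∎

### 7.2. The Grigorchuk group

The group $\Gamma=\langle a,b,c,d\rangle$ acts on finite and infinite binary words. The generator $a$ flips the first letter. On a word $1^k0xw$, the generators $b,c,d$ flip the letter $x$, except when $k\equiv2,1,0\pmod3$ respectively. They fix all words not of this form. The set $K=\{1,b,c,d\}$ is a Klein four-group. The action on each $\{0,1\}^n$ is transitive, and $\Gamma$ has growth $\preceq\exp(r^\alpha)$ for some $\alpha<1$ [Gri].

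Let $\xi=1^\infty$, and let $\Omega$ be the set of infinite words with finitely many zeros. Let the generators act on $Y=\Omega\times K$ through the first coordinate, except that $\kappa(\xi,\kappa')=(\xi,\kappa\kappa')$ for $\kappa\in K$.

This defines an action of $\Gamma$ (compare [Vor]). Indeed, identify $(\eta,\kappa)$ with the germ at $\xi$ of $\theta_\eta\circ\kappa$, where $\theta_\eta$ flips the positions at which $\eta$ has a zero. These germs are distinct, and the above rule is postcomposition.

*Proof of Theorem 1.6.* Start with a ray $x_0,x_1,\dots$. Join each $x_i$ with $i\ge1$ to the roots of two complete ternary trees of depth $i$. The resulting tree $\mathcal T$ is one-ended, and its vertices have degree 1 or 4. For large $j$, it has at least $(3/2)^j$ edges at distance at most $j$ from $x_0$. At each vertex of degree 4, label the incident edges bijectively by $K$.

Let $(n_j)$ be a non-decreasing sequence of integers $\ge2$ tending to infinity. Replace each edge at distance $j$ from $x_0$ by a copy of $\{0,1\}^{n_j}$. Assign its two *tips* $1^{n_j}$ and $1^{n_j-1}0$, which are fixed by $K$, to the two endpoints of the edge. Let $X$ be the disjoint union of these copies.

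Let the generators act on each copy as usual, with one exception: $K$ permutes the four tips at a vertex of degree 4 by multiplying their labels. The generators act by permutations, and the resulting graph is connected and one-ended.

We claim that this is a near action of $\Gamma$. Let $w$ be a word of length $L$ that is trivial in $\Gamma$. For almost all $x\in X$, every edge of $\mathcal T$ within distance $L+1$ of the edge carrying $x$ has $n_j\ge L+2$. Follow $w$ from such a point $x$. If the path visits no tip at a vertex of degree 4, it stays in one $\Gamma$-set $\{0,1\}^n$, so it is closed.

Otherwise, permuting $w$ cyclically, we may assume that the path starts at such a tip. By induction on $i\le L$, the first $i$ steps change only the first $i$ letters and the label in $K$. They change them exactly as they do in $Y$, starting from the corresponding point $(\xi,\kappa)$. Since $Y$ is a $\Gamma$-set, the path is closed. This proves the claim.

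Since $\log f(r)=o(r)$, we can choose $(n_j)$ growing so slowly that
$$2^{n_r}(1+\log f(r))=o(r).$$
Every copy attached to an edge at distance at most $j$ from $x_0$ lies within distance $(j+1)2^{n_j}$ of the tip at $x_0$. Take $j=\lfloor r2^{-n_r}\rfloor-1$. For large $r$, the ball of radius $r$ then contains at least $(3/2)^j\ge f(r)$ points.

For the last assertion, take $f(r)=\exp(r^{\alpha'})$ with $\alpha<\alpha'<1$. ∎

**Remark 7.1.** The hypothesis on $f$ is optimal. For fixed $L$, almost all balls of radius $L$ in a near Schreier graph have at most $|B_\Gamma(L)|$ points. The exponential growth rate of the graph is therefore at most $|B_\Gamma(L)|^{1/L}$, which tends to 1.
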